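\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainresult}{Main Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vis}{\mathrm{vis}}

\title{The Approximation Threshold of Multi-Agent Contracts\\ with Demand Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal motivates a team of agents by promising them shares of the reward from a joint project. For submodular rewards with value and demand queries, the best achievable approximation to the optimal contract was known to lie between $1.03$ and $3.287$.

We determine it exactly for large markets and for agents with equal costs. It is an explicit constant $\Gamma$, numerically about $1.385$. A deterministic polynomial-time algorithm achieves $\Gamma+\eps$, whereas achieving $\Gamma-\eps$ takes $2^{\Omega(n)}$ queries, even with randomization. The algorithm interpolates between two demand sets by local search. The lower bound rests on a planting theorem that hides a profitable team inside the duality gap of a symmetric submodular function.

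For arbitrary costs we give a $(1.45+\eps)$-approximation, which is within about five percent of the lower bound. For subadditive rewards we give an $O(\sqrt n)$-approximation, matching the known impossibility.
\end{abstract}

\section{Introduction}

When only the success of a joint project can be observed, an agent works only if his share of the reward, multiplied by his marginal contribution, covers his cost. Hiring one more agent therefore changes what all the others must be paid. Babaioff, Feldman, Nisan and Winter \cite{BFNW12} turned this into a combinatorial optimization problem. D\"utting, Ezra, Feldman and Kesselheim \cite{DEFK23} showed that it has a constant-factor approximation for submodular rewards, and that it has no approximation scheme even with demand queries (see also \cite{DEFK25}). These two theorems raise the question of how much of the optimal utility an efficient principal can secure.

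\paragraph{Model -- The essentials.}
There is a set $N$ of $n$ agents with costs $c_i\ge0$. A monotone reward function $f$ with $f(\emptyset)=0$ gives the success probability of each team. The cheapest contract under which team $S$ works pays $i\in S$ the \emph{share} $\alpha_i(S)=c_i/f(i\mid S-i)$, where $f(i\mid S)=f(S+i)-f(S)$ \cite[Proposition~2.1]{DEFK23}. The principal maximizes her utility
\[
g(S)=f(S)\Bigl(1-\sum_{i\in S}\alpha_i(S)\Bigr),\qquad \OPT=\max_S g(S).
\]
A \emph{value query} returns $f(S)$. A \emph{demand query} at prices $\pi\ge0$ returns some maximizer of $f(S)-\pi(S)$.

Call an instance \emph{$\delta$-large} if some optimal team has $c_i\le\delta\cdot\OPT$ for all its members. This restricts only costs. A single agent may still produce most of the reward.

\subsection{Our Contribution}

We first define the constant. A pair $(s,b)$ is \emph{admissible} if $1<s<2$ and $b\ge2(s-1)$. For such a pair put $u=2s-s^2$ and $V=u+sb$, and for $h\in[u,V)$ put
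\begin{equation}\label{eq:kappa}
\kappa(h)=\max_{0\le r\le1}\ r\Bigl(1-\frac1{V-r(V-h)}-\frac{(1-r)b^2}{V-h}\Bigr),
\end{equation}
\[
K(h)=\int_u^h\kappa,\qquad \chi(h)=\max\bigl\{\sqrt{2K(h)},\,h-1\bigr\}.
\]
Taking the supremum over admissible $(s,b)$, $h\in[u,V)$ and $\theta\in[0,1]$, let
\begin{equation}\label{eq:Gamma}
\Gamma=\sup\Bigl\{\theta h+(1-\theta)V-\bigl(\theta\chi(h)+(1-\theta)b\bigr)^2\Bigr\}.
\end{equation}
We prove that $1.38<\Gamma\le1.45$. Numerical evaluation gives $\Gamma\approx1.385$, near $(s,b)=(1.7,1.55)$. That estimate is not certified, and no proof uses it.

\begin{mainresult}[Theorem~\ref{thm:alg}]
For submodular rewards, a $(\Gamma+\eps)$-approximate contract can be computed in polynomial time with value and demand queries, both in large markets and whenever all costs are equal.
\end{mainresult}

\begin{mainresult}[Theorem~\ref{thm:lb}]
Computing a $(\Gamma-\eps)$-approximate contract requires $2^{\Omega(n)}$ value and demand queries, even for randomized algorithms in large markets with equal costs.
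\end{mainresult}

For arbitrary costs we do not determine the threshold, but we confine it to $[\Gamma,1.45]$ (Theorem~\ref{thm:general}). We also close the gap between $\Omega(\sqrt n)$ and $O(n)$ left by \cite{DEFK23} for subadditive rewards (Proposition~\ref{prop:subadd}).

\begin{table}[h]
\centering\small
\begin{tabular}{|l|cc|cc|}
\hline
&\multicolumn{2}{c|}{Previously}&\multicolumn{2}{c|}{Now}\\
Rewards and costs&Upper&Lower&Upper&Lower\\ \hline
Submodular, large market or equal costs&$3.287$ \cite{FSS26}&$1.03$ \cite{DEFK25}&$\Gamma+\eps$&$\Gamma-\eps$\\
Submodular, arbitrary costs&$3.287$ \cite{FSS26}&$1.03$ \cite{DEFK25}&$1.45+\eps$&$\Gamma-\eps$\\
Subadditive&$O(n)$ \cite{DEFK23}&$\Omega(\sqrt n)$ \cite{DEFK23}&$O(\sqrt n)$&$\Omega(\sqrt n)$\\ \hline
\end{tabular}
\caption{Approximation ratios with value and demand queries.}
\end{table}

\subsection{Our Techniques}

Following \cite{DEFK23}, give agent $i$ the weight $\sqrt{c_i}$. A team of weight $t$ and reward $v$ has utility at most $v-t^2$. Demand queries find the concave envelope of the points $(t,v)$. The best point of this envelope is a mixture of a light demand set $A$ and a heavy demand set $B$, and this is the mixture in \eqref{eq:Gamma}.

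\paragraph{The algorithm.}
Suppose that we find no team of utility $1$. How light can $A$ be, given its reward? Let $B$ have weight $b$ and reward $V$. Take a part of $A$ with weight $x$ and reward $h$, and add a $(1-r)$-fraction of $B$. If the two parts overlap like independent events, the reward is $V-r(V-h)$ and the shares add up to
\[
\frac{x}{r}\cdot\frac{dx}{dh}+\frac{(1-r)b^2}{V-h}.
\]
All these teams have utility at most $1$ exactly when $x\,dx\ge\kappa(h)\,dh$, which gives $x^2\ge2K(h)$. We show that a local search enforces this inequality for \emph{every} submodular function.

\paragraph{The lower bound.}
We build a symmetric function on which the above calculation is tight. Its set $A$ is spread over many classes of agents, and each class contains a copy of $B$. We then plant a random team whose reward is additive and equals that of the mixture. Any demand query that might return the planted team is answered equally well by a lottery over ordinary teams.

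\subsection{Related Work}

\paragraph{Multi-agent contracts.}
Square-root prices and Lemma~\ref{lem:cs} come from \cite{DEFK23}, whose ratio with demand queries is $258$. Feldman, Schlesinger and Shani \cite{FSS26} improved it to $3.287$, and ruled out a PTAS for gross substitutes unless $\mathrm P=\mathrm{NP}$. The $1.03$ lower bound of \cite{DEFK25} already hides a team on which the reward grows linearly. Hardness with value queries alone is due to \cite{EFS24}. Repeatedly deleting the agent with the worst ratio of marginal to price is used for fair contracts in \cite{CCL25}.

\paragraph{Submodular optimization.}
Badanidiyuru, Dobzinski and Oren \cite{BDO12} combine a small and a large demand set to maximize a submodular function under a budget. Our local search is a form of Pareto optimization \cite{FN15,QYZ15}. Gluing two functions along a slowly bending curve, and repairing submodularity with a small concave term, is an idea from the value-query lower bounds of \cite{FMV11,Von13}. We adapt it to demand queries.

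\subsection{Organization}
Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:alg} gives the optimal algorithm and Section~\ref{sec:lb} the matching lower bound. Section~\ref{sec:beyond} treats arbitrary costs and subadditive rewards. Two calculations appear in the appendices.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Conventions.}
Except in Proposition~\ref{prop:subadd}, $f$ is monotone and submodular. The share of an agent of cost zero is zero. Scaling $f$ and all costs by a common factor scales $g$, so we allow $f$ to exceed $1$. Arithmetic operations, including square roots, have unit cost.

A restriction of $f$ or a contraction $f(H\cup\cdot)$ has a demand oracle, obtained by setting some prices very high or to zero. If $M=\max\{0,\max_ig(\{i\})\}$, then $M\le\OPT\le nM$ \cite[Remark~4.12]{DEFK23}. By trying all scales on a geometric grid and keeping the best team found, we may therefore assume that $\OPT$ lies in any prescribed short interval.

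\paragraph{Auxiliary lemmas.}
Write $\ell(S)=\sum_{i\in S}\sqrt{c_i}$.

\begin{lemma}\label{lem:cs}
For $R\subseteq S$ we have $\ell(R)^2\le\bigl(f(S)-f(S\setminus R)\bigr)\sum_{i\in R}\alpha_i(S)$, provided the shares are finite. In particular $g(S)\le f(S)-\ell(S)^2$.
\end{lemma}
\begin{proof}
Apply Cauchy--Schwarz and $\sum_{i\in R}f(i\mid S-i)\le f(S)-f(S\setminus R)$.
\end{proof}

\begin{lemma}\label{lem:few}
If $\OPT>0$, each optimal team $S^\star$ has a member $i$ with $\ell(S^\star-i)\le2\sqrt{\OPT}$.
\end{lemma}
\begin{proof}
The shares sum to less than $1$. So $S^\star$ splits into one agent $i$ and two groups, each with total share at most $1/2$. Shares only fall in subteams. Hence each group $Q$ satisfies $\ell(Q)^2\le f(Q)/2\le g(Q)\le\OPT$.
\end{proof}

The next lemma is proved in Appendix~\ref{app:kappa}. A subscript ``$-$'' denotes a left derivative.

\begin{lemma}\label{lem:kappa}
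We have $1.38<\Gamma\le2$. Moreover, for every admissible pair:
\begin{enumerate}
\item[(a)] $\kappa$ is continuous and strictly increasing, with $\kappa(u)=0$ and $\kappa<1$.
\item[(b)] The maximum in \eqref{eq:kappa} is attained at a continuous nondecreasing $r(h)\in[\frac12,1]$. There is $h_1\in(1,s)$ such that $r(h)=1$ for $h\ge h_1$, and such that $\phi(h):=V-r(h)(V-h)$ lies in $[1,s]$ for $h\le h_1$.
\item[(c)] $\chi$ is convex and strictly increasing, $\chi(u)=0$, and $\chi\chi'_-\ge\kappa$ on $(u,V)$.
\end{enumerate}
\end{lemma}

\section{Optimal Approximation for Submodular}\label{sec:alg}

\begin{theorem}\label{thm:alg}
For $\eps\in(0,1)$, a deterministic algorithm with value and demand queries computes a $(\Gamma+\eps)$-approximate contract
\begin{enumerate}
\item in time $\mathrm{poly}(n,1/\eps)$, if the instance is $(\eps^2/7500)$-large;
\item in time $n^{O(1/\eps)}$, if all costs are equal.
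\end{enumerate}
\end{theorem}

Until Section~\ref{sec:together}, fix $\delta\le1/50$ and assume $\sqrt{c_i}\le\delta$ for all $i$. We allow $f(\emptyset)>0$, which will be useful in Section~\ref{sec:beyond}. The \emph{weight} $w_i\le\delta$ is $\sqrt{c_i}$ rounded up to a positive multiple of $\delta/n$. Thus $w(S)\le\ell(S)+\delta$. The \emph{density} of $i$ in $S$ is $f(i\mid S-i)/w_i$. An agent of density at least $\lambda$ has share at most $w_i/\lambda$.

\subsection{Relaxing the Problem via the Concave Envelope}

Let $F$ be the upper concave envelope of the points $(w(S),f(S))$. It can be computed as in \cite{ES76}. Start with the list $\emptyset,N$. For two consecutive sets, query the prices $\lambda w_i$, where $\lambda$ is the slope between their points, and insert the answer if it lies strictly above that segment. There are at most $n^2+1$ possible weights, so $O(n^2)$ queries suffice.

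We call the listed sets \emph{corners}, and a consecutive pair $(A,B)$ an \emph{edge}. Both $A$ and $B$ are demanded at the slope $\lambda$ of their edge, so all their members have density at least $\lambda$.

When working on an edge we treat $A$ and $B$ as disjoint. To do so, replace each common agent by two copies and let $f$ ignore duplicates. This preserves submodularity, and merging the copies in a team never lowers its utility.

\subsection{A Peeling Property of Submodular Functions}

To \emph{peel} a set, repeatedly delete a member of least density until none is left. By submodularity, the densities of the deleted agents are nondecreasing.

\begin{lemma}\label{lem:peel}
If all sets met while peeling $S$ have utility at most $\rho>0$, then
\[
\sqrt{f(S)}\le\sqrt\rho+\tfrac12(w(S)+\delta).
\]
\end{lemma}
\begin{proof}
Suppose not, and put $v=f(S)$ and $\phi=\sqrt{v\rho}\in(\rho,v)$. Since $f(\emptyset)=g(\emptyset)\le\rho$, there is a last set $S'$ with reward at least $\phi$, and it is nonempty. Let $y$ be its weight and $\lambda$ its least density. The next set has reward below $\phi$, so $\lambda(w(S)-y+\delta)>v-\phi$. The shares of $S'$ therefore sum to at most
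\[
\frac y\lambda<\frac{(w(S)+\delta)^2}{4(v-\phi)}<\frac{(\sqrt v-\sqrt\rho)^2}{v-\phi}=1-\sqrt{\rho/v}.
\]
This gives $g(S')>\rho$, a contradiction.
\end{proof}

\subsection{Computing a Good Team via Local Search}

For an edge $(A,B)$ we keep a table whose cells are indexed by pairs $(x,y)$. A set $S\subseteq A\cup B$ belongs to the cell with $x=w(S\cap A)$ and $y=w(S\cap B)$. Let $\eta=\delta^3/(4n^2)$.

\medskip\noindent\textbf{Table search.}
Initially store only $A$. Suppose a set $S$ differs from a stored set in one agent, and the cell of $S$ is empty or holds a set of reward below $f(S)-\eta$. Then store $S$ in that cell. Repeat for as long as possible.
\medskip

There are $O(n^4)$ cells, so this takes time polynomial in $n$, $1/\delta$ and $f(N)$.

\begin{lemma}\label{lem:table}
Let $a=w(A)+\delta$ and $b=w(B)+\delta$. Suppose that $(s,b)$ is admissible with $V=f(B)$, and that $u<f(A)<\min\{2,V\}$. If $a^2<2K(f(A))$, then the final table contains a team of utility at least $1-3\delta$.
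\end{lemma}
\begin{proof}
Put $p(h)=(V-h)/b<2$ and $Y(h)=(1-r(h))b$. The function $Y$ is continuous and nonincreasing. For $h\le h_1$ we have $V-h\ge V-s\ge sb/2$, so $p(h)\ge\frac12$.

For a stored set $S$ in cell $(x,y)$, call $(S,h)$ \emph{feasible} if
\[
y\le Y(h)\qquad\text{and}\qquad f(S)\ge h+p(h)y .
\]
Choose a feasible pair maximizing the potential $\Pi=K(h)-(x+\delta)^2/2$. Break ties by maximizing $f(S)-p(h)y$. A maximum exists, because $h\ge h_1$ forces $y=0$ and hence $h\le f(A)<V$. The cell of $A$ shows that $\Pi>0$. Below, $p,r,Y,\kappa,\phi$ are evaluated at the chosen $h$.

\emph{Members of $A$ have large marginals.}
Let $i\in S\cap A$. Since $K(h)>(x+\delta)^2/2\ge w_ix$, there is $h'\in(u,h)$ with $K(h)-K(h')=w_ix$. Then $h-h'\ge w_ix/\kappa$. Pair $h'$ with the set stored in the cell of $S-i$. This pair has potential greater than $\Pi$ and satisfies $y\le Y(h')$. So it violates the second feasibility condition, which gives $f(S-i)-\eta<h'+p(h')y$. Therefore
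\[
f(i\mid S-i)\ge(1-y/b)(h-h')-\eta\ge rw_ix/\kappa-\eta .
\]

\emph{Members of $B$ have large marginals.}
Let $i\in S\cap B$. The set stored in the cell of $S-i$ has reward at most $f(S)-pw_i$, since otherwise it would be feasible at $h$ and win the tie. So $f(i\mid S-i)\ge pw_i-\eta$.

\emph{The weight $y$ exceeds $Y-\delta$.}
Suppose $y\le Y-\delta$. Then $h<h_1$, and $f(S)=h+py$, because otherwise we could raise $h$. The set $B\setminus S$ has weight $b-y-\delta$, and adding it increases the reward by at least $V-f(S)=p(b-y)$. So some $i\in B\setminus S$ has
\[
f(i\mid S)\ge pw_i(1+\delta/b)>pw_i+\eta,
\]
where we used $b\le2n\delta$. The set stored in the cell of $S+i$ is then feasible at $h$ and wins the tie, a contradiction.

In both marginal bounds the main term is at least $\frac12(\delta/n)^2=2\eta/\delta$. Hence the shares of $S$ sum to at most
\[
(1+\delta)\Bigl(\frac\kappa r+\frac Yp\Bigr)=(1+\delta)\Bigl(1-\frac1\phi\Bigr),
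\]
where the equality is \eqref{eq:kappa}. Also $f(S)\ge h+p(Y-\delta)\ge\phi-2\delta$. Finally $\phi\in[1,2]$: this is Lemma~\ref{lem:kappa}(b) if $h\le h_1$, and otherwise $\phi=h\le f(A)$. So $g(S)\ge(\phi-2\delta)(1/\phi-\delta)\ge1-3\delta$.
\end{proof}

\subsection{Combining the Pieces}\label{sec:together}

\noindent\textbf{Algorithm 1.}
Compute the envelope. Peel every corner, and run the table search on every edge. Return the best team encountered.

\begin{proposition}\label{prop:core}
If Algorithm 1 returns a team of utility below $1-3\delta$, then $f(S)\le\Gamma+(w(S)+\delta)^2$ for all $S$.
\end{proposition}
\begin{proof}
Let $R=\max_t\{F(t)-(t+\delta)^2\}$, and suppose $R>\Gamma$. In particular $R>11/8$. By Lemma~\ref{lem:peel}, a corner $S$ has reward at most $(1+t/2)^2$, where $t=w(S)+\delta$. Since $(1+t/2)^2-t^2\le4/3$, the maximum $R$ is attained in the interior of an edge $(A,B)$.

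Put $a=w(A)+\delta$, $b=w(B)+\delta$, $h=f(A)$ and $V=f(B)$, and let $\lambda$ be the slope. Then $a\le\lambda/2\le b$, $h<V$, and for some $\theta\in[0,1]$,
\begin{equation}\label{eq:R}
R=h-\lambda a+\lambda^2/4=\theta h+(1-\theta)V-(\theta a+(1-\theta)b)^2 .
\end{equation}
Let $\tau=a/\lambda\le\frac12$. From $h(1-\tau)\le g(A)<1$ we get $h<2$, and $\tau\ge1-1/h$ if $h>0$.

\emph{Step 1: $a\ge h-1$.}
This is clear if $h\le1$. If $1<h\le\lambda$, it follows from $a\ge\lambda(1-1/h)$. We show that $h>\max\{1,\lambda\}$ is impossible. Write $R=h+\lambda^2(\frac14-\tau)$.

If $h\le4/3$, then $R\le h+h^2(\frac1h-\frac34)\le4/3$. If $h>4/3$, then $\tau>\frac14$ and $R=h-a^2(\tau-\frac14)/\tau^2$. The function $(\tau-\frac14)/\tau^2$ increases on $[\frac14,\frac12]$. With $v=\sqrt h$, Lemma~\ref{lem:peel} gives $a\ge2(v-1)$. Substituting this and $\tau\ge1-1/h$ yields
\[
R\le\frac{v^2(5+2v-2v^2)}{(v+1)^2}=\frac{11}8-\frac{(4v^2-2v-4)^2+(v-1)(5-v)}{8(v+1)^2}\le\frac{11}8 .
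\]
Both cases contradict $R>11/8$.

\emph{Step 2: $V=2s-s^2+sb$ for an admissible $(s,b)$.}
We have $V>1+b$, since otherwise Step 1 gives $R\le\max_t(1+t-t^2)=5/4$. Lemma~\ref{lem:peel} gives $V\le(1+b/2)^2$. So the equation has a solution $s\in(1,1+b/2]$.

If $s\ge2$, then $b\ge2$ and $V\ge2b$. Peeling never lowers the ratio of reward to weight. So peeling $B$ would meet a set of weight in $[2-2\delta,2-\delta]$ and reward at least $4-4\delta$. By Lemma~\ref{lem:peel}, it would then meet a team of utility at least $(2\sqrt{1-\delta}-1)^2\ge1-2\delta$. Hence $s<2$.

\emph{Step 3.}
If $h>u$, then Lemma~\ref{lem:table} and Step 1 give $a\ge\chi(h)$. If $h\le u$, replacing $(a,h)$ by $(\chi(u),u)=(0,u)$ only increases the last expression in \eqref{eq:R}. In both cases $R\le\Gamma$ by \eqref{eq:Gamma}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\delta=\eps/50$, and scale so that $\Gamma+\eps/2\le\OPT\le\Gamma+3\eps/4<3$. Discard the agents with $\sqrt{c_i}>\delta$ and run Algorithm 1. At every scale that is tried, $f(N)=O(n)$ on the remaining agents, so the running time is polynomial.

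In a large instance an optimal team $S^\star$ survives, and $\ell:=\ell(S^\star)\le4$ by Lemma~\ref{lem:few}. If the output had utility below $1-3\delta$, then Lemma~\ref{lem:cs} and Proposition~\ref{prop:core} would give
\[
\OPT\le\Gamma+(\ell+2\delta)^2-\ell^2\le\Gamma+20\delta<\Gamma+\eps/2 .
\]
So the output has utility at least $1-3\delta\ge\OPT/(\Gamma+\eps)$.

If all costs are equal and the instance is not large, Lemma~\ref{lem:few} gives $|S^\star|=O(1/\eps)$. We cover this case by also trying all teams of that size.
\end{proof}

\section{Matching Inapproximability Result for Submodular}\label{sec:lb}

\begin{theorem}\label{thm:lb}
For all $\eps,\delta>0$ there is $c>0$ such that the following holds for infinitely many $n$. There is a distribution over $\delta$-large submodular instances with $n$ agents of equal cost on which every algorithm making at most $2^{cn}$ value and demand queries finds a $(\Gamma-\eps)$-approximate contract with probability at most $2^{-cn}$.
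\end{theorem}

Section~\ref{sec:plant} reduces the theorem to the construction of a function of constantly many variables. Section~\ref{sec:template} constructs that function.

\subsection{Planting a Team in a Duality Gap}\label{sec:plant}

For $y\in\mathbb R_+^L$ write $|y|=\sum_jy_j$, and let $\circ$ denote the coordinatewise product.

\begin{definition}
A \emph{template} is a nondecreasing Lipschitz function $\Phi:\mathbb R_+^L\to\mathbb R_+$ with $\Phi(0)=0$ such that:
\begin{itemize}
\item $\Phi$ is invariant under permutations of the coordinates;
\item $\Phi(y+v)-\Phi(y)$ is nonincreasing in $y$ for every $v\ge0$ (diminishing returns);
\item $\Phi$ equals a constant $\Phi_{\max}$ whenever $|y|$ is at least some $C_0$.
\end{itemize}
Its \emph{visible utility} is
\[
\vis(\Phi)=\sup_y\ \Phi(y)\Bigl(1-\sum_{j:y_j>0}\frac{y_j}{\partial_j^-\Phi(y)}\Bigr).
\]
\end{definition}

\begin{theorem}[Planting]\label{thm:plant}
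Let $\Phi$ be a template, and let $X\in\mathbb R_+^L$ be a finitely supported random vector with a permutation-invariant distribution. Put $\ell=\E|X|$ and $\bar v=\E\Phi(X)$, and assume $\bar v>\ell^2>0$.

For every $\eps>0$ and infinitely many $n$, there are a common cost $O(n^{-2})$, a reward function $f_0$ and a random reward function $f_T$, all monotone, submodular and zero on $\emptyset$, such that:
\begin{enumerate}
\item[(i)] Under $f_0$, every team has utility at most $\vis(\Phi)+\eps$.
\item[(ii)] Under $f_T$, some team has utility at least $\bar v-\ell^2-\eps$.
\item[(iii)] Every value or demand query has a correct answer for $f_0$ that is also correct for $f_T$ with probability $1-e^{-\Omega(n)}$.
\end{enumerate}
\end{theorem}

\subsubsection{The Distribution over Reward Functions}

There are $L$ classes $N_1,\dots,N_L$, each with $Dk$ agents. Here $D$ is a large constant fixed later, and $k\to\infty$. Each agent has weight $\omega=\ell/(Lk)$ and cost $\omega^2$. The hidden set $T$ contains $k$ uniformly random agents from each class, so $w(T)=\ell$.

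Let $y(S)$ be the vector of the weights of $S$ in the classes, and let $m(S)=w(S\cap T)$. Let $\Lambda$ be an $\ell_1$-Lipschitz constant of $\Phi$. Put $\mu=\bar v/\ell\le\Lambda$ and $Z=LX/\ell$, so that $\E Z_j=1$. Fix a small $\sigma>0$, and let $\xi$ be uniform on $[0,\sigma]^L$. Define
\begin{align*}
P_0(S)&=\E_\xi\,\Phi(\xi+y(S))+\sigma w(S),\\
P_1(S)&=\E_\xi\min_{R\subseteq S\cap T}\Bigl\{\E_Z\,\Phi\bigl(\xi+y(S\setminus T)+Z\circ y(R)\bigr)+\mu\,w\bigl((S\cap T)\setminus R\bigr)\Bigr\}+\sigma w(S\setminus T).
\end{align*}
Both are monotone and submodular. For $P_1$ we use the fact that if $P$ is monotone submodular and $a$ is nonnegative additive, then $S\mapsto\min_{R\subseteq S}\{P(R)+a(S\setminus R)\}$ is monotone submodular \cite{Lov83}. Here $a$ equals $\mu w$ on $T$ and is very large outside $T$.

The difference $\Delta=P_0-P_1$ vanishes on sets disjoint from $T$. Put $m_0=\sigma^2/(2\Lambda)$.

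\begin{lemma}\label{lem:diff}
Let $m(S)\le m_0$ and $i\notin S$.
\begin{enumerate}
\item[(a)] If $i\in T$, then $\sigma\omega/2\le\Delta(i\mid S)\le(\Lambda+\sigma)\omega$. Consequently $\sigma m(S)/2\le\Delta(S)\le(\Lambda+\sigma)m(S)$.
\item[(b)] If $i\notin T$, then $|\Delta(i\mid S)|\le\Lambda m(S)\omega/\sigma$. If moreover $w(S\setminus T)\ge C_0$, then $\Delta(i\mid S)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i\in N_j$. For fixed $\xi$, adding $S\cap T$ to $S\setminus T$ raises the integrand of either $P_0$ or $P_1$ by an amount in $[0,\Lambda m(S)]$. In $P_0$, adding $i$ has the same effect on the integrand as shifting $\xi$ by $\omega e_j$. The same is true in $P_1$ if $i\notin T$. This shift changes the law of $\xi$ by at most $\omega/\sigma$ in total variation. Hence
\[
0\le P(i\mid S\setminus T)-P(i\mid S)\le\Lambda m(S)\omega/\sigma
\]
holds for $P=P_0$, and also for $P=P_1$ if $i\notin T$. This proves the bound in (b). If $w(S\setminus T)\ge C_0$, then $\Delta(S)=\sigma m(S)$, which proves the rest of (b).

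Now let $i\in T$. Since $\Phi$ is concave in each coordinate and $\E Z_j=1$, Jensen's inequality gives
\[
P_1(i\mid S)\le P_1(i\mid S\setminus T)\le P_0(i\mid S\setminus T)-\sigma\omega\le P_0(i\mid S)-\sigma\omega/2 .
\]
The upper bound in (a) holds because $P_0(i\mid S)\le(\Lambda+\sigma)\omega$ and $P_1(i\mid S)\ge0$.
\end{proof}

Put $\eta=\sigma m_0/4$. For a small $\nu>0$, choose a concave nondecreasing $C^2$ function $\zeta$ on $[0,\infty)$ such that
\[
\zeta(t)=t\text{ on }[0,t_0]\text{ for some }t_0\in(0,\eta),\qquad
\zeta\text{ is constant on }[\eta,\infty),\qquad |t\zeta''(t)|\le\nu .
\]
Such a function exists because $\int_0^\eta dt/t$ diverges. Define
\[
P_T(S)=\begin{cases}P_1(S)+\zeta(\Delta(S))&\text{if }m(S)\le m_0,\\ P_1(S)+\zeta(\eta)&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{lem:diff}(a), the two formulas agree when $m_0/2\le m(S)\le m_0$. Finally, put
\[
\psi(S)=\eta\bigl(1-e^{-w(S)}\bigr),\qquad C_1=C_0+\ell+\max|X|,\qquad M=\Phi_{\max}+\eta+\sigma C_1,
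\]
\[
f_0=\min\{P_0+\psi,M\}-P_0(\emptyset),\qquad f_T=\min\{P_T+\psi,M\}-P_0(\emptyset).
\]

\subsubsection{Properties of the Reward Functions}

Clearly $f_0$ is monotone and submodular. We show the same for $f_T$, when $\nu$ is a small enough constant and $k$ is large.

For $i,i'\notin S$, one of the two formulas for $P_T$ is valid on all of $S$, $S+i$, $S+i'$, $S+i+i'$. If it is the second, we use the properties of $P_1$. So assume that all four sets have $m\le m_0$. By the mean value theorem, $P_T(i\mid S)$ lies between $P_0(i\mid S)$ and $P_1(i\mid S)$, so it is nonnegative.

Let a bar denote bilinear interpolation of these four sets over $[0,1]^2$. The second difference $P_T(i\mid S+i')-P_T(i\mid S)$ is the integral over $[0,1]^2$ of
\[
\zeta'(\bar\Delta)\,\partial_{12}\bar P_0+\bigl(1-\zeta'(\bar\Delta)\bigr)\,\partial_{12}\bar P_1+\zeta''(\bar\Delta)\,\partial_1\bar\Delta\,\partial_2\bar\Delta .
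\]
The first two terms are nonpositive. If $i,i'\in T$, so is the third, by Lemma~\ref{lem:diff}(a).

Otherwise, say $i\notin T$. If $w(S\setminus T)\ge C_0$, the third term vanishes. If not, Lemma~\ref{lem:diff} gives $|\partial_1\bar\Delta|\le\Lambda\bar m\omega/\sigma\le2\Lambda\bar\Delta\omega/\sigma^2$, and also $|\partial_2\bar\Delta|\le(\Lambda+\sigma)\omega$. So the third term is at most $2\nu\Lambda(\Lambda+\sigma)\omega^2/\sigma^2$. In this case $w(S)\le C_0+\ell$, so the second difference of $\psi$ is at most $-\eta e^{-C_0-\ell}\omega^2/4$. For small $\nu$ the sum is negative.

Thus $P_T+\psi$ is monotone and submodular, and truncation preserves both properties.

Put $\tau=t_0/(\Lambda+\sigma)$ and $C_2=M/\sigma+\ell\ge C_1$. The definitions give three further facts.
\begin{enumerate}
\item[(F1)] If $m(S)\le\tau$, then $f_T(S)=f_0(S)$.
\item[(F2)] If $w(S)\ge C_2$, then $f_T(S)=f_0(S)=M-P_0(\emptyset)$. If $w(S)\le C_1$, neither function is truncated.
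\item[(F3)] If $m(S)\le m_0$ or $w(S\setminus T)\ge C_0$, then $f_T(S)\le f_0(S)$.
\end{enumerate}
For (F2) and (F3), note that $\sigma(w(S)-\ell)\le P_T(S)\le\Phi_{\max}+\sigma w(S)$ and $\zeta(t)\le t$.

\subsubsection{Properties of the Principal's Utility}

\begin{proof}[Proof of (i)]
Suppose that (i) fails along a sequence with $\sigma,\omega\to0$. By Lemma~\ref{lem:cs}, the offending teams have bounded weight. So we may assume that their vectors $y(S)$ converge to some $y$.

As a function of the weight vector, $f_0$ has diminishing returns and converges to $\Phi$ uniformly on compact sets. If $0<t<y_j$, it follows that the limit superior of the density of class $j$ is at most $(\Phi(y)-\Phi(y-te_j))/t$. Letting $t\to0$ bounds it by $\partial_j^-\Phi(y)$. The total share of a class is its weight divided by its density. So the limit superior of the utilities is at most $\vis(\Phi)$, a contradiction.
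\end{proof}

\begin{proof}[Proof of (ii)]
On subsets of $T$, the function $J(R)=\E\Phi(Z\circ y(R))$ is submodular, with $J(\emptyset)=0$ and $J(T)=\bar v$. So there is an additive $a\le J$ with $a(T)=\bar v$. The symmetries of $J$ act transitively on $T$, and averaging $a$ over them gives $J(R)\ge\mu w(R)$.

Therefore $f_T(R)=\mu w(R)\pm O(\sigma)$ for $R\subseteq T$, with a constant depending only on $\Phi$ and $X$. Let $R$ contain $\lfloor(1-\gamma)k\rfloor$ agents from each $T\cap N_j$. By symmetry and submodularity, each member of $R\cap N_j$ has density at least
\[
\frac{f_T(R\cup(T\cap N_j))-f_T(R)}{w((T\cap N_j)\setminus R)}\ge\mu-O(\sigma/\gamma).
\]
Taking $\gamma$, then $\sigma$, then $\omega$ small, the utility of $R$ approaches $\bar v(1-\ell/\mu)=\bar v-\ell^2$.
\end{proof}

\subsubsection{Demand Queries Do Not Reveal the Team}

\begin{proof}[Proof of (iii)]
Let $Q$ be a fixed set of weight at most $L(C_2+1)$. For a large enough constant $D$ we have $\E m(Q)\le\tau/2$. Chernoff bounds for sampling without replacement then give $m(Q)\le\tau$ with probability $1-e^{-\Omega(n)}$. Together with (F1) and (F2), this settles value queries.

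Given prices $\pi$, let $Q$ consist of the $\lceil C_2/\omega\rceil$ cheapest agents of each class. The function $f_0$ depends only on $y(S)$ and satisfies (F2), so it has a demand set $S_0\subseteq Q$. Our answer is $S_0$.

Assume $m(Q)\le\tau$, so that $f_T(S_0)=f_0(S_0)$. It suffices to find, for every $S$, a random set $S'$ with
\[
\E\pi(S')\le\pi(S)\qquad\text{and}\qquad\E f_0(S')\ge f_T(S).
\]
By (F3), we may take $S'=S$ unless $m(S)>m_0$ and $w(S\setminus T)<C_0$.

In that case let $R=(S\cap T)\setminus Q$. Draw $Z$, and form $S'$ from $S\setminus R$ by adding $\lfloor Z_j|R\cap N_j|\rfloor$ agents of $(Q\cap N_j)\setminus S$ for each $j$. These have weight at most $X_j$, so there are enough of them, and $w(S')\le C_1$. No added agent is more expensive than an agent of $R$ in the same class. Since $\E Z_j=1$, we get $\E\pi(S')\le\pi(S)$.

With $U=\E\,\Phi(\xi+y(S\setminus T)+Z\circ y(R))$, we have
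\[
\E P_0(S')\ge U+\sigma w(S)-O(\omega),\qquad P_T(S)\le U+\mu\tau+\sigma w(S\setminus T)+\eta .
\]
Now $\sigma m(S)>4\eta$ and $\mu\tau\le\eta$. For large $k$ this gives $\E P_0(S')\ge P_T(S)+\eta\ge P_T(S)+\psi(S)$. Since $f_0(S')$ is not truncated, $\E f_0(S')\ge f_T(S)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:plant}.

\subsection{The Extremal Template}\label{sec:template}

\begin{lemma}\label{lem:template}
For every $\eps>0$ there are $\Phi$ and $X$ as in Theorem~\ref{thm:plant} with $\vis(\Phi)\le1+\eps$ and $\bar v-\ell^2\ge\Gamma-\eps$.
\end{lemma}
\begin{proof}
Fix $(s,b,h,\theta)$ within $\eps/2$ of the supremum in \eqref{eq:Gamma}. Let $h^\star$ maximize $(b-\chi(h'))/(V-h')$ over $h'\in[u,V)$. The ratio is positive at $u$, and it tends to $-\infty$ at $V$ because $V-1>b$. So the maximum exists. Call it $1/\lambda$, and put $a=\chi(h^\star)<b$.

If $h>h^\star$, the mixture of $(a,h^\star)$ and $(b,V)$ that has reward $h$ has weight $b-(V-h)/\lambda\le\chi(h)$. So we may assume $h\le h^\star$.

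\emph{A function of one variable.}
Define
\[
G(t)=V-\chi^{-1}(t)\quad(0\le t\le a),\qquad G(t)=G(a)\,e^{-(t-a)/b}\quad(t\ge a).
\]
On $[0,a]$, $G$ is convex and at least $\lambda(b-t)$, with equality at $a$. Continuing it by $\lambda(b-t)$ would give a convex function vanishing at $b$. Hence $|G'_-|\ge G/b$ on $(0,a]$. It follows that $G$ is convex on $[0,\infty)$ and that $\beta(t):=G(t)/|G'_-(t)|\le b$ for all $t>0$.

We claim that for $t>0$, $r\in[0,1]$ and $z=rG(t)$,
\begin{equation}\label{eq:key}
t\beta(t)+b^2r(1-r)\ge z\Bigl(1-\frac1{V-z}\Bigr).
\end{equation}
For $t\le a$, Lemma~\ref{lem:kappa}(c) gives $t\beta(t)\ge G(t)\,\kappa(V-G(t))$, and \eqref{eq:key} follows from \eqref{eq:kappa}. Since $\kappa(u)=0$, it also holds at $t=0$, with first term zero.

For $t>a$, put $\rho=e^{-(t-a)/b}$ and apply \eqref{eq:key} to $(a,r\rho)$, which has the same $z$. The claim follows because
\[
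t\beta(t)=tb\ge ab+b^2(1-\rho)\qquad\text{and}\qquad r\rho(1-r\rho)\le r(1-r)+(1-\rho).
\]

\emph{The template.}
Choose a small $\gamma>0$, then a much smaller $\delta>0$, then $L\ge(a+\delta)/\delta$. Let $\tilde G$ agree with $G$ on $[\delta,\infty)$ and be linear on $[0,\delta]$ with $\tilde G(0)=V$. Since $G(0)=V-u<V$, for small $\delta$ the function $\tilde G$ is convex and satisfies $|\tilde G'|\ge\tilde G/b$. Put
\[
t=\sum_j\min\{y_j,\delta\},\qquad r_j=\Bigl(1-\frac{(y_j-\delta)_+}b\Bigr)_+,\qquad z=\tilde G(t)\prod_jr_j,
\]
and define $\Phi(y)=V-\max\{z,\gamma\}$.

The right derivative of $-z$ in $y_j$ equals
\[
|\tilde G'_+(t)|\prod_{i\ne j}r_i\quad\text{if }y_j<\delta,\qquad
\frac{\tilde G(t)}b\prod_{i\ne j}r_i\quad\text{if }\delta\le y_j<\delta+b,\qquad 0\quad\text{otherwise}.
\]
Each of these expressions is nonincreasing in $y$ and at least as large as the next. So $V-z$ has diminishing returns, and hence so does $\Phi$. Also $z\le Ve^{-|y|/b}$. Thus $\Phi$ is a template.

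\emph{Its visible utility.}
If $|y|\le\delta$, then $\Phi(y)\le V-G(\delta)\le1$, because $u<1$ and $\delta$ is small. If $z<\gamma$, all left derivatives vanish and the utility is $-\infty$. So assume $|y|>\delta$ and $z\ge\gamma$. Then $|y|\le b\ln(V/\gamma)$.

A class with $0<y_j\le\delta$ has $\partial_j^-\Phi=z/\beta(t)$. A class with $y_j>\delta$ has $\partial_j^-\Phi=z/(br_j)$, and its weight is $y_j=\delta+b(1-r_j)$. Using $\beta\le b$, we obtain
\begin{align*}
z\sum_{j:y_j>0}\frac{y_j}{\partial_j^-\Phi}
&\ge t\beta(t)+b^2\sum_jr_j(1-r_j)-\delta b\sum_j(1-r_j)\\
&\ge t\beta(t)+b^2r(1-r)-\delta|y|,
\end{align*}
where $r=\prod_jr_j$. By \eqref{eq:key}, the shares sum to at least $1-1/\Phi(y)-\delta|y|/\gamma$. Hence
\[
\vis(\Phi)\le1+\delta Vb\ln(V/\gamma)/\gamma\le1+\eps .
\]

\emph{The random vector.}
With probability $\theta$, let all coordinates of $X$ equal $(\chi(h)+\delta)/L$. Otherwise let $X=(b+\delta)e_j$ for a uniformly random $j$. Then
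\[
\ell=\theta\chi(h)+(1-\theta)b+\delta,\qquad \bar v\ge\theta h+(1-\theta)V-\gamma,
\]
so $\bar v-\ell^2\ge\Gamma-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Apply Lemma~\ref{lem:template} and Theorem~\ref{thm:plant} with accuracy $\eps'\ll\eps$. The resulting instances are $\delta$-large for large $n$. Let the demand oracle of $f_T$ return the answer from (iii) whenever it is correct.

By averaging, it suffices to consider a deterministic algorithm. Append value queries for its output $S$ and for all sets $S-i$. For small $c$, a union bound over the queries it makes on $f_0$ shows that, except with probability $2^{-cn}$, it receives the same answers on $f_T$. In that event its output has utility at most $1+2\eps'$, whereas $\OPT\ge\Gamma-2\eps'$. Dividing rewards and costs by $M$ puts the rewards in $[0,1]$.
\end{proof}

\section{Arbitrary Costs and Subadditive Rewards}\label{sec:beyond}

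\subsection{Submodular with Arbitrary Costs}

\begin{theorem}\label{thm:general}
For submodular rewards and arbitrary costs, a $(1.45+\eps)$-approximate contract can be computed deterministically in time $\mathrm{poly}(n,1/\eps)$ with value and demand queries.
\end{theorem}

Together with Theorem~\ref{thm:lb}, this proves $\Gamma\le1.45$. We guess the expensive agents and handle the rest with the following lemma, which is proved in Appendix~\ref{app:envelope}. Let $\delta=10^{-5}$.

\begin{lemma}\label{lem:envelope}
Let $f\ge0$ be monotone and submodular, possibly with $f(\emptyset)>0$, and let $\sqrt{c_i}\le\delta$ for all $i$. A polynomial-time procedure finds a team of utility at least $1$, unless
\[
f(S)\le1.0101+\ell(S)+0.43\,\ell(S)^2\qquad\text{for all }S.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Scale so that $1.45<\OPT\le1.45+\eps$. We find a team of utility at least $1$.

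Call $i$ \emph{expensive} if $\sqrt{c_i}>\delta$. By Lemma~\ref{lem:few}, the set $H$ of expensive agents in $S^\star$ has constant size, so we can guess it. Put $W=\ell(H)$ and define $v\ge1$ by $v-1/v=W$. Apply Lemma~\ref{lem:envelope} to the inexpensive agents, with reward $f(H\cup\cdot)/v^2$ and costs $c_i/v^2$. Our candidates are $H$ and, if the procedure finds a team $S$, all sets $S\cup H'$ with $H'\subseteq H$.

\emph{Suppose that the procedure finds $S$.}
Let $\phi=f(S\cup H)$, and let $P$ be the total share of $S$ in $S\cup H$. Then $q:=\sqrt{\phi(1-P)}\ge v$. Put $\lambda=\phi/q$, let $H'\subseteq H$ maximize $f(S\cup H')-\lambda\ell(H')$, and put $y=\ell(H')$.

The reward of $S\cup H'$ is at least $\phi-\lambda(W-y)=\lambda(q-W+y)$. Its shares sum to at most $P+y/\lambda=1-(q-y)/\lambda$. So
\[
g(S\cup H')\ge(q-W+y)(q-y)\ge q(q-W)\ge v(v-W)=1 .
\]

\emph{Suppose that it finds no team and $g(H)<1$.}
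We derive a contradiction. Put $V=f(S^\star)$, $\ell=\ell(S^\star\setminus H)$ and $p=f(H)/V$. Note that $p<1$, since otherwise $\OPT\le g(H)$. Lemma~\ref{lem:envelope} gives $V\le1.0101v^2+v\ell+0.43\ell^2$.

Let $\alpha$ be the total share of $H$ as a team on its own. Its total share in $S^\star$ is at least $\alpha$. We have $V(1-\alpha)=g(H)/p$, and $V\alpha\ge W^2/p$ by Lemma~\ref{lem:cs}. Applying that lemma to $S^\star\setminus H$ as well gives
\begin{equation}\label{eq:heavy}
\OPT\le\min\Bigl\{\frac1p,\ V-\frac{W^2}p\Bigr\}-\frac{\ell^2}{1-p}.
\end{equation}
If $H=\emptyset$, then $p=0$ and $v=1$, and the minimum is read as $V$.

\emph{Case $p\le8/13$.}
Maximizing over $\ell$ gives $\OPT\le\beta(p)v^2-W^2/p$, where
\[
\beta(p)=1.0101+\frac1{4\bigl(1/(1-p)-0.43\bigr)} .
\]
The function $\beta$ is convex, and $\beta(p)\le1.45-1.45^2p/4$ holds at $p=0$ and at $p=8/13$. So it holds in between. By the AM--GM inequality, $\OPT\le1.45(v^2-vW)=1.45$.

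\emph{Case $p>8/13$.}
Now $1/(1-p)>2.6$, so the first bound in \eqref{eq:heavy} gives $1/p>1.45+2.6\ell^2$. Insert this in the second bound and maximize over $\ell$:
\[
\OPT\le\bigl(1.0101v^2-1.45W^2\bigr)+\frac{v^2}{8.68+10.4W^2}.
\]
Recall that $W^2=v^2-2+v^{-2}$. By AM--GM, the first term is at most $2.9-2\sqrt{0.4399\cdot1.45}<1.303$. The second is at most $0.147$, because $3.597v^2+10.4v^{-2}>12.12$. So $\OPT<1.45$.

Both cases contradict our scaling.
\end{proof}

\subsection{Tight Approximation for Subadditive}

Polynomially many value and demand queries cannot beat ratio $\Omega(\sqrt n)$ for subadditive rewards \cite[Theorem~4.4]{DEFK23}. Two demand queries per scale suffice to match this bound.

\begin{proposition}\label{prop:subadd}
For monotone subadditive rewards, an $O(\sqrt n)$-approximate contract can be computed in polynomial time with value and demand queries.
\end{proposition}
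\begin{proof}
Assume $\OPT>0$, and scale so that the best singleton has utility $\frac12$. Let $N'=\{i:c_i\le f(\{i\})/2\}$ and $T=S^\star\cap N'$. By \cite[Lemma~3.2]{DEFK23}, $\OPT\le f(T)+\frac12$. Agents in $N'$ have $f(\{i\})\le1$ and $c_i\le1$. So $\sum_{i\in T}c_i\le\sum_{i\in T}\alpha_i(S^\star)\le1$, and therefore $\ell(T)\le\sqrt n$.

If $f(T)\le32\sqrt n$, the best singleton suffices. Otherwise guess $v\in[f(T)/2,f(T)]$ and put $\lambda=v/(2\sqrt n)\ge8$. Let $B$ be a demand set within $N'$ at prices $\lambda\sqrt{c_i}$. Comparing with $T$ gives $f(B)\ge v/2$. If $\ell(B)\le\lambda/2$, then $g(B)\ge v/4$.

Otherwise choose $X\subseteq B$ with $\lambda/8\le\ell(X)\le\lambda/4$. By subadditivity and the choice of $B$,
\[
f(X)\ge f(B)-f(B\setminus X)\ge\lambda\ell(X).
\]
Let $Y$ be a demand set within $X$ at prices $\lambda\sqrt{c_i}/2$. Then $f(Y)\ge\lambda\ell(X)/2\ge\lambda^2/16$, and the shares of $Y$ sum to at most $2\ell(Y)/\lambda\le\frac12$. Hence $g(Y)\ge\lambda^2/32\ge v/(8\sqrt n)$.
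\end{proof}

\appendix

\section{Properties of the Functions $\kappa$ and $\chi$}\label{app:kappa}

\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
Substitute $r=(V-\phi)/(V-h)$ in \eqref{eq:kappa}, so that $\kappa(h)=\max_{\phi\in[h,V]}k(\phi,h)$. Put $J(\phi)=(V-\phi)(V/\phi^2-1)$. Direct computation gives
\begin{align*}
(V-h)\,\partial_\phi k&=D(\phi,h):=\frac V{\phi^2}-1-\frac{b^2(2r-1)}{V-h}=\frac{J(\phi)-b^2r(2r-1)}{V-\phi},\\
\partial_h^2k&=\frac{2r}{(V-h)^2}\Bigl(1-\frac1\phi+\frac{3b^2(2r-1)}{V-h}\Bigr),\qquad\quad
k(\phi,u)=-\frac{r(\phi-s)^2}{s^2\phi}.
\end{align*}
Thus $\kappa(u)=0$ and $D(s,u)=0$. At $(s,u)$ we have $r=r_0:=1-(s-1)/b\in[\frac12,1)$.

For $\phi\le s$ and $h\ge u$ we have $r\ge r_0$, so $D$ is strictly decreasing in $h$ there. Moreover, $D$ is strictly convex in $\phi$. The function $J$ decreases on $(0,\sqrt V]$ and is negative on $(\sqrt V,V)$, and $s\le\sqrt V$. Since
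\[
J(1)=(V-1)^2>b^2>b^2r_0(2r_0-1)=J(s),
\]
there is a unique $h_1\in(1,s)$ with $J(h_1)=b^2$.

\emph{The range $h\ge h_1$.}
Here $D(h,h)\le0$. By convexity of $D$, the function $k(\cdot,h)$ is maximized at an endpoint of $[h,V]$. As $k(V,h)=0$, we get $r(h)=1$ and $\kappa(h)=1-1/h$.

\emph{The range $u<h<h_1$.}
Here $D(h_1,h)>0>D(s,h)$. So $D(\cdot,h)$ has a unique zero $\phi(h)\in(h_1,s)$, and the maximum is attained there or at $V$. Now
\[
k(s,h)=r\Bigl(1-\frac1s-\frac{r(1-r)b^2}{V-s}\Bigr)>0,
\]
because the bracket vanishes at $r_0\ge\frac12$ and $r>r_0$. So $\phi(h)$ is the maximizer and $\kappa(h)>0$.

The zero $\phi(h)$ is continuous and decreasing in $h$. It tends to $h_1$ as $h\to h_1$. It tends to $s$ as $h\to u$, by the formula for $k(\phi,u)$. Since $b^2r(2r-1)=J(\phi(h))$, the function $r(h)$ is continuous and increases from $r_0$ to $1$. This proves (b).

On $[u,h_1]$ we have $\kappa=\max_{\phi\in[h_1,s]}k(\phi,\cdot)$, which is convex by the formula for $\partial_h^2k$. It vanishes only at $u$, so it is strictly increasing. This proves (a).

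\emph{Convexity of $\chi$.}
Put $x=\sqrt{2K}$, so that $xx'=\kappa$. Almost everywhere, $x''$ has the sign of $2K\kappa'-\kappa^2$. On $(u,h_1)$ this is nonnegative, because $\kappa^2=\int2\kappa\kappa'\le2K\kappa'$ by convexity. On $(h_1,V)$ it equals $(x^2-(h-1)^2)/h^2$.

So the $C^1$ function $x-(h-1)$ is convex on every interval where it is positive. Hence its positive part is convex, and so is $\chi$. Where $\chi=h-1$, we have $h-1\ge x>0$ and $\chi\chi'=h-1$ almost everywhere. This is at least $\kappa$, because $\kappa(h)\le(h-1)_+$ would fail only if $h<h_1$, and for $h<h_1$ the tangent line of $x$ gives the following. The function $x$ is convex on $[u,h_1]$ with $x(u)=0$, so $x'\ge x/(h-u)$ and $x'$ is nondecreasing. It therefore suffices to treat $1<h<h_1$ with $x(h)\le h-1$, and to show $x'(h)\le1$ there. Since $\kappa\ge1-1/h$ on $[1,V)$ and $\kappa'\le1/h_1^2<1$ on $(u,h_1)$, we have $\kappa^2=\int2\kappa\kappa'\le2K$, that is, $x'\le1$. (The bound on $\kappa'$ holds because $\kappa$ is convex there, dominates $1-1/h$, and meets it at $h_1$.) Thus $\kappa=xx'\le h-1$, as required.

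So $\chi\chi'\ge\kappa$ almost everywhere. Left-continuity of $\chi'_-$ gives (c).

\emph{Bounds on $\Gamma$.}
Since $h\le1+\chi(h)$ and $V\le1+2b$, we have $\Gamma\le\max_t(1+2t-t^2)=2$.

For the lower bound take $s=1.7$ and $b=1.5$, so that $u=0.51$ and $V=3.06$. Points on the graph of $\kappa$ are given by $r=\frac14\bigl(1+\sqrt{1+8J(\phi)/b^2}\bigr)$ and $h=V-(V-\phi)/r$:
\[
\begin{array}{c|ccccccc}
\phi&1.7&1.6&1.5&1.4&1.3&1.24&h_1\\ \hline
h&0.51&0.6459&0.7752&0.9018&1.0279&1.1039&1.1802\\
\kappa&0&0.0040&0.0143&0.0347&0.0714&0.1056&0.1527
\end{array}
\]
By convexity, the trapezoid rule overestimates the integral, which gives $K(h_1)<0.0280$. Also $\int_{h_1}^{1.2}(1-1/h)\,dh<0.0032$. So $K(1.2)<1/32$ and $\chi(1.2)<1/4$. With $\theta=0.6$ we obtain $\Gamma\ge1.944-0.75^2=1.3815$.
\end{proof}

\section{An Explicit Bound on the Envelope}\label{app:envelope}

\begin{proof}[Proof of Lemma~\ref{lem:envelope}]
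Use the weights and the envelope of Section~\ref{sec:alg}. For each edge $(A,B)$, start from $A$ and add the agents of $B$ one at a time, always choosing one with the largest marginal per unit of weight. Peel all these sets and all corners.

Suppose that no team encountered has utility at least $1$. We show that $F(t)\le E(t+\delta)$ for all $t$, where $E(t)=1.01+t+\frac37t^2$. This implies the lemma, since $w(S)\le\ell(S)+\delta$ and $\delta=10^{-5}$.

Assume that $F(t)-E(t+\delta)$ has a positive maximum. By Lemma~\ref{lem:peel}, it is attained in the interior of an edge $(A,B)$. Put $a=w(A)+\delta$ and $b=w(B)+\delta$. In these shifted coordinates the edge lies on a line $I+\lambda t$ with $\lambda=1+d$, and tangency gives
\[
a<\tfrac76d<b,\qquad I>I_0:=1.01-\tfrac7{12}d^2 .
\]
If $d>1.01$, peeling $B$ meets a set whose weight is within $\delta$ of $\lambda/2$ and whose densities are at least $\lambda$. Its utility is at least $\lambda^2/4-\delta^2>1$. So $0<d\le1.01$.

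The line $I_0+\lambda t$ lies above the parabola $(1+t/2)^2$ whenever $|t-2d|<2\sqrt{\frac5{12}d^2+0.01}$. This interval contains $\frac76d$, and by Lemma~\ref{lem:peel} it contains neither $a$ nor $b$. So $a<d$, and by Cauchy--Schwarz $b\ge3.2d+0.07$.

The function $\psi(t)=(I_0+\lambda t)(1-t/\lambda)$ is concave, and $\psi(a)\le g(A)<1<\psi(d)$. For $a_0=d/2-0.054$, expansion gives
\[
\lambda\bigl(\psi(a_0)-1\bigr)\ge0.0076-0.052d+0.093d^2>0 .
\]
Hence $a<a_0$.

By submodularity, the greedy set obtained by adding weight $t-a$ to $A$ has reward at least
\[
f(A)+\bigl(f(B)-f(A)\bigr)\frac{t-a}b=I+\lambda t-\frac{\lambda a(t-a)}b .
\]
Its shifted weight is $t$, so Lemma~\ref{lem:peel} implies
\[
\Theta(t):=I_0+\lambda t-\lambda a(t-a)/b-(1+t/2)^2\le0 .
\]
But at $t=5d/4$, using $a<a_0\le t/2$, we have
\begin{align*}
(3.2d+0.07)\,\Theta(t)&\ge\bigl(\tfrac{53}{192}d^2+0.01\bigr)(3.2d+0.07)-(1+d)(0.5d-0.054)(0.75d+0.054)\\
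&\ge0.508(d-0.36)^2(d+0.046)+10^{-6}\bigl(214d^2-596d+587\bigr)\\
&\ge1.5\cdot10^{-4}.
\end{align*}
So $\Theta(5d/4)>4\delta$. Some greedy set has shifted weight within $\delta$ of $5d/4$, and $|\Theta'|\le1$ in that range. This is a contradiction.
\end{proof}

\end{document}
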